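\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Breaking of the Franck-Condon approximation without chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the Franck-Condon (FC) approximation fails for the $A\to E\otimes e$ absorption band with a trigonal field $b=\beta k$, when the Jahn-Teller coupling $k$ is large. For every $\beta>0$, the largest error in the integrated spectrum is proved to lie between $ck^{-1/2}$ and $Ck^{-1/2}\ln k$. The lower bound comes from saddle points of the transition energy. Near the conical intersection the spectrum is a flat FC background plus $k^{-4/3}D(E/k^{2/3})$, with a function $D$ that does not depend on $\beta$. We find $D(0)=2\cdot12^{-1/3}\Gamma(2/3)^{-2}$ and $D'(0)=-1/3$. Extra humps occur above the intersection, and they have the same shape in the integrable and the anharmonic system.
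\end{abstract}
\maketitle

We study the optical transition from a non-degenerate state $A$ to an orbital doublet $E$ that is coupled to two vibrational modes and feels a cubic trigonal potential. Without the cubic term this is the $E\otimes e$ problem of Longuet-Higgins et al.\ \cite{LH}, whose band has two humps at strong coupling. Toyozawa and Inoue \cite{TI} obtained these humps from the semiclassical Franck-Condon (FC) approximation \cite{Lax}, which freezes the nuclei. Slonczewski \cite{Sl} pointed out further structure, due to quasi-bound levels in the upper cone.

Yamasaki, Natsume, Terai and Nakamura \cite{Y1} found chaos in the model with the trigonal term. They then computed its band at the coupling $k=4.47$ and reported a third hump at the energy of the conical intersection, which they attributed to a breaking of the FC approximation by chaos \cite{Y2}. Related analytical work includes the expansions of H\"upper and Eckhardt for transitions to a single surface \cite{HE}. For a purely linear cone, Avron and Gordon found the zero-energy wave functions \cite{AG}, and Fujii\'e, Lasser and N\'ed\'elec located the resonances \cite{FLN}. We know of no earlier error bound for the FC band in the presence of a conical intersection.

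In the present paper we first obtain the exponent of the FC error for the full non-adiabatic problem, at every fixed positive ratio of trigonal field to coupling. We then derive the limiting spectrum at the conical intersection. This separates the effect of the anharmonicity from that of the cone, and shows that neither requires chaos.

In units $\hbar=\omega=1$, the Hamiltonian on $L^2(\mathbb R^2,\mathbb C^2)$ is
\begin{equation}
H=-\tfrac12\Delta+U(Q)+k\,w(Q),\qquad
w=\sigma\cdot Q+\beta\,(Q_1^3-3Q_1Q_2^2),
\end{equation}
where $\sigma\cdot Q=Q_1\sigma_1+Q_2\sigma_2$ and $Q=\rho(\cos\theta,\sin\theta)$. For $U=\rho^2/2-1$ this is the model of Ref.~\cite{Y2} with $b=\beta k$, written in the circular electronic basis and with energy counted from the vertical excitation. We allow any fixed real polynomial $U$, so a stabilizing quartic term may be added.

Without such a term $H$ is unbounded below for $\beta>0$. We let $H$ be \emph{any} self-adjoint extension from $C_c^\infty$. Extensions exist because the operator is real in the Cartesian electronic basis. Constants $c,C$ may depend on $\beta\ge0$, on $U$ and on fixed test functions, but not on $k$ or on the extension. We write $\langle t\rangle=(1+t^2)^{1/2}$.

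At zero temperature the light prepares the state $\psi=\pi^{-1/2}e^{-\rho^2/2}\,\mathbf e$, with $\mathbf e=(1,0)$. The exact spectrum $\mu$ is the spectral measure of $H$ in $\psi$. The FC spectrum $\mu_{\rm FC}$ is that of $kw$:
\begin{equation}
\int f\,d\mu_{\rm FC}=\frac1{2\pi}\sum_\pm\int f(kv_\pm)\,e^{-\rho^2}d^2Q,\qquad
v_\pm=\pm\rho+\beta\rho^3\cos3\theta .
\end{equation}
For $\beta>0$ each sheet $v_\pm$ has exactly three critical points in $\rho>0$. They are saddles, at $\rho_c=(3\beta)^{-1/2}$ and $\cos3\theta=\mp1$, with values $\pm x_c$, where $x_c=2\rho_c/3$. We measure the error of the FC approximation by
\[
\mathcal E(k)=\sup_E\,\bigl|\mu(-\infty,E]-\mu_{\rm FC}(-\infty,E]\bigr| .
\]

To describe the cone, let $F,G$ solve
\begin{equation}\label{ode}
F'=-mG,\qquad G'+G/p=mF,\qquad m=s-p^2/2,
\end{equation}
on $p>0$, with $F(0)=1$ and $G(0)=0$. Define
\begin{equation}
A(s)=\lim_{p\to\infty}p\,(F^2+G^2),\qquad D(s)=\frac2{\pi A(s)} .
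\end{equation}
Our results are as follows.

\textbf{(I)} \emph{For $\beta>0$ and all large $k$,}
\begin{equation}\label{I}
c\,k^{-1/2}\le\mathcal E(k)\le C\,k^{-1/2}\ln k .
\end{equation}
\emph{For $\beta=0$ one has $ck^{-2/3}\le\mathcal E(k)\le Ck^{-1/2}$.}

\textbf{(II)} \emph{For every $\beta\ge0$ and every Schwartz function $f$, as $k\to\infty$,}
\begin{equation}\label{II}
\int f(E/k^{2/3})\,d\mu(E)=g_\beta k^{-1/3}\!\int f\,ds+k^{-2/3}\!\int fD\,ds+o(k^{-2/3}).
\end{equation}
\emph{The same formula holds for $\mu_{\rm FC}$ with $|s|$ in place of $D(s)$. Here $g_0=0$ and}
\begin{equation}\label{g}
g_\beta=\frac2\pi\int_{\beta^{-1/2}}^\infty\frac{e^{-\rho^2}\,d\rho}{\sqrt{\beta^2\rho^4-1}} .
\end{equation}

\textbf{(III)} \emph{The function $D$ is positive and continuously differentiable, with}
\begin{equation}\label{D0}
D(0)=\frac{2}{12^{1/3}\,\Gamma(2/3)^2}\approx0.476,\qquad D'(0)=-\frac13 .
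\end{equation}
\emph{As $s\to-\infty$, $D(s)=|s|+O(1)$. As $s\to+\infty$,}
\begin{equation}\label{Dinf}
D(s)=s+\Bigl(\frac{\pi^2s}8\Bigr)^{1/4}\cos\Bigl(\frac23(2s)^{3/2}+\frac\pi4\Bigr)+O(1).
\end{equation}

We begin the derivation by dividing the initial state into annuli. The method combines the short-time Tauberian argument of H\"ormander \cite{Ho} with rescaling near singular points, as in the work of Ivrii \cite{Iv}. Put
\[
h=k^{-1/2},\qquad \eta=h^{2/3},\qquad P=H/k=w+h^2(-\tfrac12\Delta+U),
\]
and write $[f]=f(P)-f(w)$.

Fix a smooth radial cutoff $0\le\chi\le1$ that equals $1$ for $\rho\le1$ and $0$ for $\rho\ge5/4$. For $j\in\mathbb Z$ let $r_j=2^jr_0$, with $r_0=1.2\rho_c$ (or $r_0=1$ if $\beta=0$), and set
\[
\psi_j=\chi(Q/r_j)\psi,\qquad a_j=\psi_{j+1}-\psi_j .
\]
The piece $a_j$ is supported in $r_j\le\rho\le2.5r_j$. The saddles lie only in the annulus $j=-1$, where $a_{-1}=\psi$ near each of them. We call this annulus critical and all others regular. For $\beta=0$ all are regular. For bounded $f$ and any $i$,
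\begin{equation}\label{tel}
\langle\psi,[f]\psi\rangle=\langle\psi_i,[f]\psi_i\rangle
+\sum_{j\ge i}\bigl(\langle\psi_{j+1},[f]a_j\rangle+\langle a_j,[f]\psi_j\rangle\bigr).
\end{equation}
The two terms in the sum are always estimated in the same way, after taking an adjoint.

On the $j$th annulus use $y=Q/r_j$ and the scales
\[
\lambda_j=r_j+\beta r_j^3,\qquad \epsilon_j=\frac{h}{r_j\sqrt{\lambda_j}},\qquad
d_j=\lambda_j\epsilon_j,\qquad \kappa_j=r_j^2e^{-r_j}.
\]
Then $P/\lambda_j=w_j+\epsilon_j^2T_j$, where $T_j=-\frac12\Delta_y+r_j^2U(r_jy)$ and
\[
w_j=\alpha_j\,\sigma\cdot y+(1-\alpha_j)(y_1^3-3y_1y_2^2),\qquad \alpha_j=r_j/\lambda_j .
\]
Let $j_*$ be the first index with $r_j\ge\eta$. For $j\ge j_*$ we have $\epsilon_j\le1$.

The dynamics enters through the following estimate. Let $\phi$ be one of $\psi$, $\psi_i$, $a_i$, $\psi-\psi_i$, with $\|\phi\|\le Cr_j$, and put
\[
c_j(t)=\langle\phi,e^{-itP/\lambda_j}a_j\rangle,\qquad
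c_j^0(t)=\langle\phi,e^{-itw_j}a_j\rangle .
\]
There is $\tau_0>0$ such that, for $j\ge j_*$ and $|t|\le\tau_0/\epsilon_j$,
\begin{equation}\label{key}
|c^0_j(t)|\le C\kappa_j\langle t\rangle^{-\nu},\qquad
|c_j(t)-c^0_j(t)|\le C\kappa_j\epsilon_j|t|\langle t\rangle^{-\nu}.
\end{equation}
Here $\nu=1$ on the critical annulus, and $\nu$ is any fixed number on regular annuli. The first bound holds for all $t$.

To prove this we use the WKB construction \cite{MF} in the time $\tau=\epsilon_jt$, and drop the index $j$. Let $v$ be one of the two eigenvalues of $w_j$, with projector $\Pi$. On $0.9\le|y|\le2.6$ both $v$ and $\Pi$ have derivatives bounded uniformly in $\alpha\in[0,1]$. Hence
\[
\partial_\tau S+\tfrac12|\nabla S|^2+v=0,\qquad S|_{\tau=0}=0,
\]
has a smooth solution for $|\tau|\le\tau_0$, with $\tau_0$ independent of $j$. For small $\tau_0$ the trajectories that start at rest in the support of $a_j$ stay in this region.

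Insert $e^{iS/\epsilon}\sum_{n=0}^M\epsilon^nu_n$ into $i\epsilon\partial_\tau u=(w_j+\epsilon^2T)u$. This gives
\[
(v-w_j)u_n+iLu_{n-1}-Tu_{n-2}=0,\qquad
L=\partial_\tau+\nabla S\cdot\nabla+\tfrac12\Delta S .
\]
The equation fixes $(1-\Pi)u_n$ by division by the gap $2\alpha|y|$. The component $\Pi u_n$ is fixed by the transport equation $\Pi(iLu_n-Tu_{n-1})=0$. We do this on both sheets, with initial data
\[
\Pi_\pm u_n^\pm=\delta_{n0}\Pi_\pm a_j-\Pi_\pm u_n^\mp .
\]
The sum of the two expansions then equals $a_j$ at $\tau=0$.

This sum is smooth and compactly supported, and its residual is of order $\epsilon^{M+1}$. By Duhamel's formula it gives $c_j(t)$ up to $C\kappa_j\epsilon^M$, for every self-adjoint extension. The factor $r_j^2$ in $\kappa_j$ comes from the area element. For large $r_j$, the quantities $1/\alpha_j$ and $T_j$ contribute only powers of $r_j$, which the Gaussian in $a_j$ absorbs.

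Thus, up to this error, $c_j(t)=I(t;\epsilon t,\epsilon)$, while $c_j^0(t)=I(t;0,0)$, where
\[
I(t;\tau,\epsilon)=\sum_\pm\int e^{-it\Phi_\pm(\tau,y)}B_\pm(\tau,y,\epsilon)\,d^2y .
\]
The phase $\Phi=-S/\tau=v+O(\tau^2)$ is smooth, and every derivative of $B_\pm$ is $O(\kappa_j)$. We regard $\tau$ and $\epsilon$ as independent parameters. On regular annuli $|\nabla\Phi|\ge c$, so integration by parts bounds $I$, $\partial_\tau I$ and $\partial_\epsilon I$ by $C\kappa_j\langle t\rangle^{-\nu}$.

On the critical annulus, a trajectory that starts at rest at a saddle stays there. The saddles are therefore the critical points of $\Phi(\tau,\cdot)$. They remain nondegenerate, and $\partial_\tau\Phi$ vanishes at them to second order. Stationary phase in two dimensions gives the same three bounds with $\nu=1$.

The mean value theorem now gives (\ref{key}) for $|t|\ge1$. The Duhamel error is absorbed by taking $M\ge\nu+1$, since $\epsilon\le\tau_0/|t|$. For $|t|\le1$, comparing $P/\lambda_j$ directly with $w_j$ gives $|c_j-c_j^0|\le C\kappa_j\epsilon^2|t|$. This proves (\ref{key}).

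We next prove the upper bounds in (I). Define
\[
q(u,d)=\max_{X=P,w}\ \sup_x\|\mathbf 1_{[x,x+d]}(X)u\| .
\]
This is a seminorm in $u$, and $q(u,d')^2\le(1+d'/d)\,q(u,d)^2$. If $|\xi(x)|\le C\langle x\rangle^{-2}$, then cutting the energy axis into intervals of length $d$ and using the Schwarz inequality gives
\begin{equation}\label{win}
\bigl|\langle\phi,\xi((X-x)/d)\,u\rangle\bigr|\le C\,q(\phi,d)\,q(u,d).
\end{equation}

Majorize $\mathbf 1_{[0,1]}$ by a nonnegative Schwartz function whose Fourier transform is supported in $[-\tau_0,\tau_0]$. Then (\ref{key}) with $\phi=a_j$ yields
\begin{equation}\label{q}
q(a_j,d_j)^2\le C\kappa_j\epsilon_j\int_{|t|\le\tau_0/\epsilon_j}\langle t\rangle^{-\nu}dt
\le Ch\,r_j^{1/2}e^{-r_j}\ell_j ,
\end{equation}
where $\ell_j=\ln k$ on the critical annulus and $\ell_j=1$ otherwise. Put $\ell=\max_j\ell_j$. For $j_*\le i\le j$ we have $d_j/d_i\le C\langle r_j\rangle$, and $\|\psi_{j_*}\|\le C\eta$. Summing the square roots of (\ref{q}) therefore gives
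\begin{equation}\label{qq}
q(\psi_{j+1},d_j)+q(\psi_j,d_j)\le C\,(h\ell\langle r_j\rangle)^{1/2}.
\end{equation}

Now use (\ref{tel}) with $i=j_*$ and $f=\mathbf 1_{(-\infty,x]}$. The first term is $O(\eta^2)=O(h^{4/3})$. In the $j$th term write
\[
f(X)=\xi_1((X-x)/d_j)+\xi_2((X-x)/d_j).
\]
Here $\xi_1$ is the step function convolved with a Schwartz function of unit integral and Fourier support in $[-\tau_0,\tau_0]$, so that $\xi_2=O(\langle x\rangle^{-2})$. The contribution of $\xi_1$ is at most
\[
C\int_{|t|\le\tau_0/\epsilon_j}|c_j-c_j^0|\,\frac{dt}{|t|}\le Ch\,r_j^{1/2}e^{-r_j}\ell_j .
\]
By (\ref{win})--(\ref{qq}), that of $\xi_2$ is at most $Ch\ell\,\langle r_j\rangle^{1/2}r_j^{1/4}e^{-r_j/2}$. Both bounds are summable over $j\in\mathbb Z$ and independent of $x$. Hence $\mathcal E\le Ch\ell$, as claimed.

The lower bound for $\beta>0$ comes from the saddles. At a saddle of $v_+$ the Hessian has eigenvalues $\omega_1^2=3/\rho_c$ and $-\omega_2^2=-2/\rho_c$. In the original coordinates, the equations for $S$ and $u_0$ give at that point
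\[
\nabla^2S={\rm diag}(-\omega_1\tan\omega_1\tau,\ \omega_2\tanh\omega_2\tau),\qquad
u_0=(\cos\omega_1\tau\cosh\omega_2\tau)^{-1/2}\,\Pi_+\psi .
\]
Each of the three saddles carries the weight $|\Pi_+\psi|^2=e^{-\rho_c^2}/2\pi$. By stationary phase, locally uniformly for small $\tau>0$,
\begin{equation}\label{sad}
\langle\psi,(e^{-i\tau P/h}-e^{-i\tau w/h})a_{-1}\rangle
=h\sum_\pm e^{\mp i\tau x_c/h}M_\pm(\tau)+O(h^2).
\end{equation}
The functions $M_\pm$ are smooth, and
\begin{equation}\label{M}
M_+(\tau)=\frac{3e^{-\rho_c^2}}{\omega_1\omega_2}
\left[\sqrt{\frac{\omega_1\omega_2}{\sin\omega_1\tau\,\sinh\omega_2\tau}}-\frac1\tau\right]
=\frac{e^{-\rho_c^2}}{4\sqrt6}\,\tau+O(\tau^3).
\end{equation}

We must check that no other region cancels this term. Fix a large $J$ and put $\tau_1=c_1r_J^{-1/2}$. For a small constant $c_1$, the times $\tau\le2\tau_1$ are covered by (\ref{key}) on all annuli $-2\le j<J$. Take a smooth $\gamma\ge0$ of unit integral supported in $(1,2)$, and set
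\[
f(x)=\int e^{-is\tau_1(x-x_c)/h}\gamma(s)\,ds .
\]
The total variation of $f$ does not depend on $h$ or $J$. Integration by parts therefore gives $|\langle\psi,[f]\psi\rangle|\le C\mathcal E$. With $\psi^J=\psi-\psi_J$, we split
\[
\langle\psi,[f]\psi\rangle=\langle\psi,[f]\psi_J\rangle+\langle\psi_J,[f]\psi^J\rangle+\langle\psi^J,[f]\psi^J\rangle .
\]

In the first two terms expand $\psi_J=\psi_{-2}+\sum_{j=-2}^{J-1}a_j$. On the support of $\psi_{-2}$ we have $|v_\pm|\le0.4\rho_c<x_c$. Thus $u=(w-x_c)^{-2}\psi_{-2}$ is smooth, and $(X-x_c)^2u=\psi_{-2}+O(h^2)$ for $X=P,w$. It follows that $\|f(X)\psi_{-2}\|=O(h^2)$.

The regular annuli contribute $O(h^2)$ by (\ref{key}), because $|t|\ge c/h$. The critical annulus contributes $O(h^2)$ to the second term, since its WKB solution does not meet the support of $\psi^J$. In the first term, the $M_-$ part of (\ref{sad}) oscillates rapidly in $s$ and gives $O(h^2)$. The $M_+$ part is at least $c\tau_1h$.

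Finally, (\ref{win}), (\ref{q}) and $h/d_j\le r_j^{1/2}$ bound the third term by
\[
C\Bigl(\sum_{j\ge J}q(a_j,h/\tau_1)\Bigr)^2\le Che^{-r_J/2}.
\]
Altogether $C\mathcal E\ge(c\,r_J^{-1/2}-Ce^{-r_J/2})h-C_Jh^2$. Fixing $J$ large and then letting $h\to0$ completes the proof of (\ref{I}).

We turn to (II), and first treat the FC spectrum in the variable $x=E/k$. On the support of $\psi_0$ we have $|v_\pm|\ge\rho/4$. For small $x$ this part of the state therefore contributes only through the contour $\rho=|x|+O(|x|^3)$, which gives the density $|x|+O(|x|^3)$.

By the first bound in (\ref{key}), the annuli $j\ge0$ contribute a smooth density. It is even, because $v_+(\rho,\theta+\pi)=-v_-(\rho,\theta)$. Its value at zero is (\ref{g}), since
\[
\int_0^{2\pi}\delta(v_\pm)\,d\theta=2(\beta^2\rho^6-\rho^2)^{-1/2}\qquad(\beta\rho^2>1).
\]
The FC density is thus $g_\beta+|x|+O(x^2)$, which proves the statement about $\mu_{\rm FC}$. With $f_\eta(x)=f(x/\eta)$, it remains to show that
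\begin{equation}\label{goal}
\eta^{-2}\langle\psi,[f_\eta]\psi\rangle\to\int f(s)\,(D(s)-|s|)\,ds .
\end{equation}

Apply (\ref{tel}). For $j\ge0$ write $f_\eta$ as a Fourier integral. By (\ref{key}), the times $|t|\le\tau_0/\epsilon_j$ contribute at most $C\eta\kappa_j\epsilon_j/\lambda_j$. The remaining times contribute at most $C\|a_j\|(d_j/\eta)^6$, because $\hat f$ decays rapidly. The sum over $j\ge0$ is $O(h^{5/3})=o(\eta^2)$.

For $j_*\le j<0$, the matrix $w_j$ has a uniformly smooth inverse on the support of $a_j$. With $u=w_j^{-3}a_j$ we have $(P/\lambda_j)^3u=a_j+O(\epsilon_j^2r_j)$ in norm, and $\epsilon_j^2\le(\eta/r_j)^3$. Hence
\[
\|f_\eta(X)a_j\|\le Cr_j(\eta/r_j)^3,\qquad X=P,w .
\]
The $j$th term of (\ref{tel}) is then $O(\eta^3/r_j)$. The same argument applies to any annular cutoff of comparable radius. So for each fixed $R\ge1$ we may replace $\psi$ in (\ref{goal}) by $\chi(Q/R\eta)\psi$, at a cost $C/R+o(1)$.

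In the variable $z=Q/\eta$,
\[
P/\eta=K+\eta^2\bigl(\beta(z_1^3-3z_1z_2^2)+U(\eta z)\bigr),\qquad
K=-\tfrac12\Delta_z+\sigma\cdot z .
\]
In momentum space $K=p^2/2+i\sigma\cdot\nabla_p$ is a Dirac operator with a smooth potential. It is essentially self-adjoint on smooth functions of compact support in $p$ \cite{Ch}. By density in the Schwartz space, the same is true for compact support in $z$. For such a function $u$,
\[
\bigl((P/\eta\pm i)^{-1}-(K\pm i)^{-1}\bigr)(K\pm i)u=(P/\eta\pm i)^{-1}(K-P/\eta)u\to0 .
\]
Thus $f(P/\eta)\to f(K)$ strongly. With $\chi_R=\chi(z/R)$, the truncated left side of (\ref{goal}) tends to
\begin{equation}\label{lim}
\pi^{-1}\langle\chi_R\mathbf e,\,(f(K)-f(\sigma\cdot z))\,\chi_R\mathbf e\rangle .
\end{equation}
This limit contains neither $\beta$ nor $U$. As $R\to\infty$ its second part tends to $\int f(s)|s|\,ds$.

To evaluate the first part we reduce $K$ to a radial system, as in Ref.~\cite{FLN}, and average over boundary conditions, following Carmona \cite{Ca}. Let $(p,\vartheta)$ be polar coordinates in momentum space. On spinors $(F(p),-iG(p)e^{i\vartheta})$, the equation $Ku=su$ is (\ref{ode}). The second solution has $G\sim1/p$ and is not square integrable at the origin. Since $(F^2+G^2)'=-2G^2/p$, we have $|F|\le1$. Put $Z=\sqrt p\,(F+iG)=|Z|e^{i\varphi}$. Then
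\begin{equation}\label{Z}
Z'=imZ+\frac{\bar Z}{2p},\qquad (\ln|Z|^2)'=\frac{\cos2\varphi}p,\qquad
\varphi'=m-\frac{\sin2\varphi}{2p}.
\end{equation}

Differentiating (\ref{ode}) in $s$ gives
\[
|Z(p_*)|^2\,\partial_s\varphi(p_*)=\int_0^{p_*}(F^2+G^2)\,p\,dp .
\]
Restrict the radial operator to $p<p_*$, prescribe $\varphi(p_*)$ modulo $\pi$, and average over the prescribed angle. By the last identity, the averaged spectral measure of a compactly supported $(u,0)\in L^2(p\,dp)$ is
\[
\frac{|\tilde u(s)|^2\,ds}{\pi|Z(p_*)|^2},\qquad \tilde u(s)=\int uF\,p\,dp .
\]
As $p_*\to\infty$, the restricted operators converge to $K$ by the resolvent argument just used. We show below that $|Z(p_*)|^2\to A(s)>0$ locally uniformly. The spectral measure is therefore $\frac12|\tilde u|^2D\,ds$. Since $|F|\le1$, this formula extends to Schwartz functions $u$.

For the unitary Fourier transform $u=\hat\chi_R$ we have $\int u\,p\,dp=1$, and $\tilde u(s)\to1$ boundedly as $R\to\infty$. The angular integration supplies a factor $2\pi$. The first part of (\ref{lim}) is thus $\int f|\tilde u|^2D\,ds$. By (III), which is proved independently below, $D=O(\langle s\rangle)$, so this tends to $\int fD\,ds$. This proves (II). Since $D(s)\not\equiv|s|$, it also gives the lower bound in (I) for $\beta=0$.

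We now prove (III). Put $\Theta=sp-p^3/6$ and $V=e^{-i\Theta}Z$, so that $V'=e^{-2i\Theta}\bar V/2p$. For large $p$, the combination $V+e^{-2i\Theta}\bar V/(4imp)$ obeys a real-linear equation with coefficients $O(p^{-4})$. Their $s$-derivatives are $O(p^{-3})$, locally uniformly in $s$. Hence every nonzero solution satisfies $V=V_\infty+O(p^{-3})$ with $V_\infty\ne0$, and every limit is attained. For our solution $V_\infty$ is $C^1$ in $s$, and $\partial_sV\to\partial_sV_\infty$. So $A=|V_\infty|^2$ is positive and $C^1$.

Let $(F_1,G_1)$ be the solution with limit $iV_\infty$, and let a dot denote $\partial_s$. From (\ref{ode}),
\[
\bigl(p(\dot FG_1-\dot GF_1)\bigr)'=-p\,(FF_1+GG_1).
\]
The expression differentiated on the left vanishes at $p=0$ and tends to $\dot A/2$ at infinity. Therefore
\begin{equation}\label{Adot}
\dot A=-2\int_0^\infty(FF_1+GG_1)\,p\,dp .
\end{equation}

At $s=0$ the system is solvable, in agreement with Ref.~\cite{AG}. In the variable $x=p^3/6$ it becomes $G=F_x$ and $F_{xx}+F_x/3x+F=0$. With $C_0=2^{-1/3}\Gamma(2/3)$,
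\[
(F,G)=C_0x^{1/3}(J_{-1/3},-J_{2/3}),\qquad
(F_1,G_1)=C_0x^{1/3}(Y_{-1/3},-Y_{2/3}).
\]
The large-$x$ form of the Bessel functions gives $A(0)=2\cdot6^{1/3}C_0^2/\pi$. For (\ref{Adot}) we use the Mellin transform \cite{PBM}
\[
\int_0^\infty x^{a-1}J_\nu Y_\nu\,dx
=-\frac{\Gamma(\frac a2)\,\Gamma(\frac a2+\nu)}{2\sqrt\pi\,\Gamma(\frac{1+a}2)\,\Gamma(1+\nu-\frac a2)},
\qquad \max(0,-2\nu)<a<2 .
\]
At $a=4/3$ it vanishes for $\nu=-1/3$. By the duplication formula it equals $-C_0^2/\pi$ for $\nu=2/3$. Since $p\,dp=2(6x)^{-1/3}dx$, we get $\dot A(0)=4\cdot6^{-1/3}C_0^4/\pi$. These two values give (\ref{D0}).

For large $|s|$ put $p_1=|s|^{-1/2}$. The evolution (\ref{ode}) does not increase $F^2+G^2$. By Duhamel's formula, $(F,G)$ at $p_1$ therefore agrees with the solution $(J_0(sp),J_1(sp))$ for $m\equiv s$, up to a relative error $O(p_1^3)$.

Beyond $p_1$ consider $\Lambda=\ln|Z|^2-\sin2\varphi/(2mp)$. By (\ref{Z}),
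\[
\Lambda'=\frac{\sin4\varphi}{4mp^2}-\Bigl(\frac1{2mp}\Bigr)'\sin2\varphi .
\]
On an interval where $p\ge p_1$ and $|m|\ge c(|s|+p^2)$, insert $1=(\varphi'+\sin2\varphi/2p)/m$ and integrate by parts. This shows that $\Lambda$ changes by $O((sp_1)^{-2})=O(1/|s|)$. In the same way, $\varphi-\Theta$ changes by $O(|s|^{-1/2})$. These estimates also hold for $m\equiv s$, where the limit of $|Z|^2$ is $2/(\pi|s|)$. Hence
\[
\Lambda(p_1)=\ln\frac{2}{\pi|s|}+O(1/|s|).
\]
For $s<0$ the interval extends to infinity, and $D=|s|+O(1)$ follows.

For $s>0$ the function $m$ vanishes at $p_0=\sqrt{2s}$, and the estimates apply outside $\mathcal I=[p_0/2,2p_0]$. Thus
\[
\ln A=\ln\frac2{\pi s}+{\rm Re}\int_{\mathcal I}e^{2i\varphi}\frac{dp}p+O(1/s).
\]
At the left end of $\mathcal I$, the function $\zeta=\varphi-\Theta$ equals $-\pi/4+O(s^{-1/2})$. By van der Corput's lemma, $\int e^{2i\Theta}dp/p=O(s^{-3/4})$ over every subinterval of $\mathcal I$. Since $\zeta'=-\sin(2\Theta+2\zeta)/2p$, one integration by parts shows that $\zeta$ varies by $O(s^{-3/4})$ on $\mathcal I$.

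We may therefore freeze $\zeta$ at its initial value. On $|p/p_0-1|\le s^{-1/4}$ the resulting error is $O(1/s)$ directly. On the rest of $\mathcal I$ we have $|m|\ge cs^{3/4}$, and integration by parts makes the error $O(s^{-5/4})$. Stationary phase, with $\Theta(p_0)=p_0^3/3$ and $\Theta''(p_0)=-p_0$, now gives
\[
\ln A=\ln\frac2{\pi s}+\sqrt\pi\,p_0^{-3/2}\cos\Bigl(\frac23p_0^3-\frac{3\pi}4\Bigr)+O(1/s).
\]
This is (\ref{Dinf}), and all three results are proved.

We can now compare with the picture proposed in Ref.~\cite{Y2}. According to (II), the spectrum near the conical intersection, viewed at a resolution proportional to $k^{2/3}$, is
\begin{equation}
\frac{g_\beta}{k}+k^{-4/3}D(E/k^{2/3})+o(k^{-4/3}).
\end{equation}
The trigonal field does add intensity at this energy, namely $g_\beta/k$. That addition is flat, and the FC approximation already contains it. The leading quantum correction replaces $|s|$ by $D(s)$, and it is the same as for $\beta=0$, where angular momentum is conserved. In particular, the FC zero of the Toyozawa-Inoue band is filled to the height $0.476\,k^{-4/3}$. Because $D'(0)=-1/3$, no hump is centered on the intersection at this resolution.

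Extra humps do appear above it. In (\ref{Dinf}) the oscillation has amplitude of order $s^{1/4}$ and period of order $s^{-1/2}$, so $D$ has infinitely many local maxima. Given $n$, broaden the spectrum with a Gaussian whose width is a sufficiently small fixed multiple of $k^{2/3}$. Applying (II) at finitely many points shows that, for every $\beta\ge0$ and all large $k$, the result has at least $n$ humps within $O(k^{2/3})$ of the intersection. These are Slonczewski's resonances. The action and the factor $s^{-3/4}$ that govern them also occur in the quantization condition of Ref.~\cite{FLN}.

In conclusion, the FC approximation becomes exact at strong coupling for every fixed $b/k$, whether or not the classical motion is chaotic. With the trigonal field present, its error is $k^{-1/2}$ up to a logarithm. An error of this size is already produced by the linearized motion at the saddles, Eq.~(\ref{M}), within a time of order $k^{-1/2}$ vibrational periods. At the conical intersection the approximation fails in a universal way, described by $D$.

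Three questions are left open. We have not removed the logarithm in (\ref{I}), nor fixed the exponent between $1/2$ and $2/3$ for $\beta=0$. The results are also asymptotic, and do not decide the origin of the particular hump computed at $k=4.47$. For the fields $b=1.41$, $2.5$ and $5$ of Ref.~\cite{Y2}, the saddle energies $kx_c$ are about $3.1$, $2.3$ and $1.6$, while the cone scale $k^{2/3}$ is about $2.7$. The two structures overlap there, and their joint line shape remains to be found.

\end{document}
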